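\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[shortlabels]{enumitem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\begin{document}

\title{Signaling Games Beyond Log-Concave Distributions: Existence and Uniqueness of Finite and Infinite Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scalar cheap talk game with quadratic costs and a constant nonzero bias. Kaz{\i}kl{\i}, Sar{\i}ta\c{s}, Gezici, Linder and Y\"uksel proved that a log-concave source with two-sided unbounded support has exactly one equilibrium with $N$ bins for each finite $N$. We strengthen both the existence and the uniqueness in this theorem. Existence requires no shape condition and no density: every source with finite variance and two-sided unbounded support has a deterministic equilibrium with exactly $N$ bins for each $N\in\{1,2,\dots,\infty\}$. The moment exponent two cannot be lowered, and we give a tail condition that is necessary and sufficient for existence for all $N$ and all biases. For $N=\infty$, a finite mean is enough. We then extend uniqueness to $N=\infty$, which completes the list of equilibria of these log-concave sources. For positive bias, uniqueness for all $N\le\infty$ also holds for sources of finite variance, unbounded above, whose logarithm has a log-concave density. This class includes lognormal, Weibull and Pareto sources, and in it infinite variance leads to a continuum of equilibria. Whenever our uniqueness theorem applies, the infinite equilibrium is payoff dominant and best response iterations converge globally.
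\end{abstract}

\begin{IEEEkeywords}
Cheap talk, signaling games, Nash equilibrium, quantization, heavy tails, Lloyd--Max algorithm.
\end{IEEEkeywords}

\section{Introduction}

In a cheap talk game, an encoder observes a random source and sends a costless message to a decoder, whose action matters to both. Crawford and Sobel \cite{CS} showed that even a small persistent disagreement about the best action forces the encoder to quantize. For a bounded source, the disagreement also limits the number of bins. Kaz{\i}kl{\i} et al.\ \cite{KSGLY} showed that this limit disappears for log-concave sources on the real line, where each finite number of bins is realized by exactly one equilibrium. This paper determines which sources on the line admit every number of bins, and extends uniqueness to infinite partitions and to a class of heavy-tailed sources.

\subsection{Problem Definition}

We consider three problems.

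\subsubsection{Number of Bins}
For which sources is there an equilibrium with $N$ bins for every $N\le\infty$, and when is it unique? The existence proof for finite $N$ in \cite{KSGLY} moves an extreme bin edge and uses log-concavity to make all other edges follow monotonically. That argument is unavailable for multimodal, discrete or heavy-tailed sources, and it does not settle uniqueness for $N=\infty$.

\subsubsection{Equilibrium Costs}
Is there an equilibrium that is best for both players, and can it have finitely many bins? For general sources, the number of bins alone does not rank equilibria \cite[Example~1]{KSGLY}.

\subsubsection{Convergence to Equilibria}
Do alternating best responses reach an equilibrium when the density is not strictly log-concave, or when there are infinitely many bins?

\subsection{Preliminaries}

The source is a real random variable $M$ with distribution function $F$. Throughout, $\E|M|<\infty$. If $M=m$ and the decoder takes the action $u$, the decoder pays $(m-u)^2$ and the encoder pays $(m-u-b)^2$, where $b\ne0$ is the bias. Policies are deterministic. Equilibrium encoders are equivalent to quantizers with interval bins \cite{CS}, \cite[Theorem~3.2]{SYG}, so we use the following formulation, as in \cite{KSGLY}.

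\begin{definition}\label{def:eq}
An \emph{equilibrium} is a partition of $\R$ into finitely or countably many intervals $B_k$ of positive probability, called bins and indexed from left to right by consecutive integers, such that
\begin{equation}\label{eq:eq}
u_k=\E[M\mid M\in B_k],\qquad m_k=\frac{u_k+u_{k+1}}2+b.
\end{equation}
Here the edge $m_k$ is the common endpoint of $B_k$ and $B_{k+1}$, and it may belong to either bin. Partitions that agree almost surely are identified.
\end{definition}

The \emph{action map} of an equilibrium is $q(x)=u_k$ for $x\in B_k$. The first condition in \eqref{eq:eq} makes the decoder's action optimal after each message. The second says that $q(x)$ is an action nearest to $x-b$, so the encoder's message is optimal for each $x$. Both conditions remain meaningful when the variance is infinite. Since $u_{k+1}\ge m_k$ and $u_k\ge m_{k-1}$, they imply
\begin{equation}\label{eq:sep}
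u_{k+1}-u_k\ge2b,\qquad m_k-m_{k-1}\ge2b.
\end{equation}

The decoder's expected cost is $J=\E[(M-q(M))^2]$ and the encoder's is $J+b^2$. We call $J$ the \emph{cost}. An equilibrium is \emph{payoff dominant} if it minimizes $J$ over all equilibria.

Replacing $(M,b)$ by $(-M,-b)$ reflects the equilibria. \emph{We therefore assume $b>0$ unless stated otherwise.} A support is \emph{two-sided unbounded} if it is unbounded above and below; it need not be an interval.

\subsection{Related Literature}

The closest work is \cite{KSGLY}, whose results are stated in Section~\ref{sec:prior}. Szalay \cite{Szalay} proved uniqueness for a given number of bins for compactly supported log-concave densities. Deimen and Szalay \cite{DS} study unbounded supports and heavy tails in a different model, where the disagreement grows with the magnitude of the state.

A seminar abstract of Ambrus \cite{Ambrus} announces that thin tails allow arbitrarily many, and possibly infinitely many, cells, while fat tails bound their number. The qualitative contrast between thin and fat tails should be credited to that work. We know it only from the abstract, which does not give its hypotheses. In the present model, Theorem~\ref{thm:exist} shows that for a source with finite mean and two-sided unbounded support, such a bound can concern only finite partitions.

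Monotonicity of best responses, combined with Tarski's fixed-point argument \cite{Tarski}, is an established tool in cheap talk. Gordon \cite{Gordon} used it to study finite and infinite equilibria on a compact type space with state-dependent bias. Gordon et al.\ \cite{GKLOS} use monotone iterations to study best response dynamics, and S\'emirat and Forges \cite{SF} obtain pure equilibria for finitely many types by an adjustment process that starts from the finest partition. We borrow this order-theoretic approach. On an unbounded support, the additional difficulty is to keep the edges from escaping to infinity. For $N=\infty$ we do so by comparison with a penalized quantization problem, similar in form to the Lagrangian of entropy-constrained quantization \cite{CLG}.

For $b=0$, uniqueness of the locally optimal quantizer of a log-concave density is classical \cite{Trushkin,Kieffer}. Fort and Pag\`es \cite{FP} obtained uniqueness for some power-type densities that are not log-concave. Our uniqueness proof starts from the bin-by-bin comparison used in this literature and in \cite{Szalay,KSGLY}. We add a version for dilations and a quantitative estimate that handles infinitely many bins.

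\subsection{Contributions}

For $b>0$ and a support unbounded above, we prove the following.
\begin{enumerate}[(i)]
\item Finite variance gives an equilibrium with $N$ bins for every $N\le\infty$, and finite mean gives one with $N=\infty$ (Theorem~\ref{thm:exist}). No moment of order below two suffices for finite $N\ge2$ (Proposition~\ref{prop:t}).
\item Among sources with two-sided unbounded support, we characterize those that admit every number of bins for every nonzero bias (Theorem~\ref{thm:iff}).
\item With finite variance, a payoff dominant equilibrium exists and must have infinitely many bins (Theorem~\ref{thm:cost}).
\item If $M$ or $\log M$ has a log-concave density and $M$ has finite variance, the equilibrium with $N$ bins is unique for every $N\le\infty$ (Theorem~\ref{thm:unique}). The variance condition is necessary (Theorem~\ref{thm:heavy}).
\item For these sources, the finite equilibria converge to the infinite one (Theorem~\ref{thm:limit}), and best response iterations converge for every $N\le\infty$ (Theorem~\ref{thm:conv}).
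\end{enumerate}

\section{Some Relevant Prior Results}\label{sec:prior}

The two theorems below are quoted for comparison and are not used in our proofs.

\begin{theorem}[Crawford and Sobel \cite{CS}; see also \cite{KK}]
If $M$ has a density supported on $[0,1]$, there is a finite $N_{\max}(b)$ such that equilibria with $N$ bins exist exactly for $1\le N\le N_{\max}(b)$.
\end{theorem}

\begin{theorem}[Kaz{\i}kl{\i} et al.\ {\cite[Theorems~4, 5 and 7--9]{KSGLY}}]\label{thm:prior}
Let $M$ have a log-concave density whose support is unbounded above. For each finite $N$ there is a unique equilibrium with $N$ bins, and its cost strictly decreases with $N$. If the density is strictly log-concave, best response iterations started with $N$ bins converge to this equilibrium.
\end{theorem}

Infinite equilibria are obtained in \cite[Theorems~10 and~12]{KSGLY} for continuous densities with monotone tails and bounded mean excess in each tail. On the right, this means that $\E[M\mid M\ge t]-t$ stays bounded as $t\to\infty$, which forces exponential decay. Uniqueness and payoff dominance of the infinite equilibrium are proved there for the exponential distribution \cite[Theorems~13 and~14]{KSGLY}.

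\section{Nash Equilibria for Sources with Arbitrary Distributions}

In this section the source may have atoms, gaps and a singular part.

\subsection{Existence of Equilibria}

\begin{theorem}\label{thm:exist}
Let the support of $M$ be unbounded above.
\begin{enumerate}[(i)]
\item If $\E|M|<\infty$, there is an equilibrium with infinitely many bins.
\item If $\E[M^2]<\infty$, there is an equilibrium with exactly $N$ bins for every $N\in\{1,2,\dots,\infty\}$.
\end{enumerate}
For a two-sided unbounded support, both statements hold for every $b\neq0$.
\end{theorem}
\begin{proof}
See Section~\ref{pf:exist}.
\end{proof}

\begin{remark}
The equilibrium in (i) cannot in general be found as a limit of finite equilibria of the same source. Proposition~\ref{prop:t} gives a source whose only finite equilibrium has one bin.
\end{remark}

Finite variance can be replaced by an exact condition. Let
\[
Q(w)=\sup\{x:F(x)\le w\},\qquad 0\le w\le1,
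\]
be the right-continuous quantile function. For $0<w<1$, put
\[
R(w)=2Q(w)-\frac1{1-w}\int_w^1Q,\qquad L(w)=2Q(w)-\frac1w\int_0^wQ .
\]
If $M$ has a positive density and $w=F(x)$, these equal $2x-\E[M\mid M>x]$ and $2x-\E[M\mid M<x]$. Let $\overline R,\underline R$ be the upper and lower limits of $R$ as $w\uparrow1$. Let $\overline L,\underline L$ be those of $L$ as $w\downarrow0$.

\begin{theorem}\label{thm:iff}
For a source with finite mean and two-sided unbounded support, the following are equivalent.
\begin{enumerate}[(i)]
\item For every $b\ne0$ and every $N\le\infty$, there is an equilibrium with $N$ bins.
\item For every $b\ne0$, there is an equilibrium with three bins.
\item At least one of the pairs $(\underline L,\overline R)$, $(\underline L,\overline L)$, $(\underline R,\overline R)$ equals $(-\infty,+\infty)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{pf:iff}.
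\end{proof}

Finite variance implies the first alternative in (iii), by Lemma~\ref{lem:tail}. The other two describe a strongly oscillating tail.

\subsection{Equilibrium Costs}

An arbitrary equilibrium with more bins need not be better, but a suitably chosen one always is.

\begin{theorem}\label{thm:cost}
Let $M$ have finite variance and support unbounded above.
\begin{enumerate}[(i)]
\item For every equilibrium with $N<\infty$ bins and edges $m_k$, there is an equilibrium with $N+1$ bins, strictly smaller cost, and edges $m_k'\le m_k$ for $1\le k<N$.
\item A payoff dominant equilibrium exists, and every payoff dominant equilibrium has infinitely many bins.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{pf:cost}.
\end{proof}

\section{Nash Equilibria for Sources That Are Log-Concave on a Linear or Logarithmic Scale}

\begin{assumption}\label{as}
The source has a density $f$ that is positive on $(a,\infty)$ and zero elsewhere, and one of the following holds:
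\begin{enumerate}[(I)]
\item $-\infty\le a<\infty$ and $\log f$ is concave on $(a,\infty)$;
\item $0\le a<\infty$ and $y\mapsto\log f(e^y)$ is concave on $(\log a,\infty)$.
\end{enumerate}
\end{assumption}

Case (II) says that $\log M$ has a log-concave density. In case (I) the variance is automatically finite.

\subsection{Uniqueness of Equilibria}

\begin{theorem}\label{thm:unique}
Suppose that Assumption~\ref{as} holds and $\E[M^2]<\infty$. For every $N\in\{1,2,\dots,\infty\}$ there is exactly one equilibrium with $N$ bins, and it has a leftmost bin.
\end{theorem}
\begin{proof}
See Section~\ref{pf:unique}.
\end{proof}

In particular, for a log-concave source with support $\R$ and any $b\ne0$, counting bins is a bijection from the set of all equilibria to $\{1,2,\dots,\infty\}$. With infinite variance, the conclusion of Theorem~\ref{thm:unique} fails for every $N\geq2$.

\begin{theorem}\label{thm:heavy}
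Suppose that case (II) holds, $\E[M]<\infty$ and $\E[M^2]=\infty$. There is no equilibrium with $2\le N<\infty$ bins, and there is a continuum of equilibria with infinitely many bins.
\end{theorem}
\begin{proof}
See Section~\ref{pf:heavy}.
\end{proof}

\subsection{Equilibrium Costs}

Let $m_k^{(N)}$, $1\le k<N$, be the edges of the equilibrium in Theorem~\ref{thm:unique}, and let $J_N$ be its cost.

\begin{theorem}\label{thm:limit}
Under the hypotheses of Theorem~\ref{thm:unique}, $m_k^{(N)}\downarrow m_k^{(\infty)}$ as $N\to\infty$ for each $k$, and $J_N$ decreases strictly to $J_\infty$. Thus the infinite equilibrium is the only payoff dominant one.
\end{theorem}
\begin{proof}
See Section~\ref{pf:limit}.
\end{proof}

\subsection{Convergence to Equilibria}

Write $c(s,t)=\E[M\mid s<M<t]$ and $c(s,s)=s$. A best response of the decoder followed by one of the encoder changes the edges $m=(m_k)_{1\le k<N}$ to
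\begin{equation}\label{eq:T}
T_k(m)=\frac{c(m_{k-1},m_k)+c(m_k,m_{k+1})}2+b,
\end{equation}
where $m_0=a$, and $m_N=\infty$ if $N$ is finite.

\begin{theorem}\label{thm:conv}
Under the hypotheses of Theorem~\ref{thm:unique}, let $2\le N\le\infty$. For any initial edges $a<m_1<m_2<\cdots$ and each $1\le k<N$, we have $(T^nm)_k\to m_k^{(N)}$ as $n\to\infty$.
\end{theorem}
\begin{proof}
See Section~\ref{pf:conv}.
\end{proof}

\section{Nash Equilibria for Sources with Special Heavy-Tailed Distributions}

Up to constants, $\log f(e^y)$ is a concave quadratic for a lognormal density and is linear for a Pareto density. For Weibull and gamma densities with shape $r>0$ and unit scale, it is $(r-1)y-e^{ry}$ and $(r-1)y-e^y$, respectively. All of these satisfy case (II).

\begin{corollary}
Theorems~\ref{thm:unique}, \ref{thm:limit} and~\ref{thm:conv} apply to all lognormal, Weibull and gamma sources, and to the Pareto density $\alpha x^{-\alpha-1}$ on $(1,\infty)$ when $\alpha>2$. When $1<\alpha\le2$, the equilibria of the Pareto source are the one-bin equilibrium and a continuum of infinite ones.
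\end{corollary}

By Theorem~\ref{thm:exist}, a Student source with more than two degrees of freedom admits every number of bins. Two degrees of freedom show that the moment exponent is optimal.

\begin{proposition}\label{prop:t}
Let $f(x)=\frac12(1+x^2)^{-3/2}$, so that $\E|M|^r<\infty$ for $0<r<2$. For every $b\ne0$, an equilibrium with $N$ bins exists if and only if $N\in\{1,\infty\}$.
\end{proposition}
\begin{proof}
See Section~\ref{pf:ex}.
\end{proof}

A standard relaxation of log-concavity is convexity of $f^{-\varepsilon}$ for a small $\varepsilon>0$. On the whole line, it does not preserve uniqueness. The mechanism is the symmetry breaking familiar for $b=0$ \cite{Flury}.

\begin{proposition}\label{prop:non}
Let $\alpha>2$ and $f(x)=\frac\alpha2(1+|x|)^{-\alpha-1}$, so that $f^{-1/(\alpha+1)}$ is convex. For all sufficiently small $b>0$, there are at least three equilibria with two bins.
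\end{proposition}
\begin{proof}
See Section~\ref{pf:ex}.
\end{proof}

\section{Concluding Remarks}

On a two-sided unbounded support, whether every number of bins occurs for every bias depends only on the tails of the source. A second moment is sufficient, and a first moment already gives an infinite equilibrium. Shape conditions matter for uniqueness, which holds up to and including $N=\infty$ under finite variance and log-concavity on either scale. We have not determined when uniqueness holds for two-sided heavy-tailed sources such as Student's, and our convergence results give no rates.

\section{Proofs}

\subsection{Auxiliary Results for Arbitrary Sources}

To accommodate atoms, we describe partitions by cumulative probabilities. If $W$ is uniform on $(0,1)$, then $Q(W)$ has the law of $M$. Also, $Q(0)$ is the infimum of the support, $Q(1)=\infty$, and
\begin{equation}\label{eq:galois}
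\Pr(M<x)\le w\iff x\le Q(w).
\end{equation}
Let $C(s,t)$ be the average of $Q$ over $(s,t)$ for $0\le s<t\le1$, and let $C(s,s)=Q(s)$. The function $C$ is nondecreasing in both arguments and continuous on $\{s<t\}$.

A \emph{profile} is a sequence $0=p_0\le p_1\le p_2\le\cdots$ that is eventually equal to $1$, with $p_1>0$ if $Q(0)=-\infty$. Its \emph{size} is the least $N$ with $p_N=1$. For $k\ge1$, define
\[
u_k(p)=C(p_{k-1},p_k),\qquad m_k(p)=\frac{u_k(p)+u_{k+1}(p)}2+b,\qquad S_k(p)=\Pr(M<m_k(p)),
\]
and put $J(p)=\sum_{k=1}^N\int_{p_{k-1}}^{p_k}(Q-u_k(p))^2$. The map $S$ sends profiles to profiles and preserves the coordinatewise order. If $p_k=1$, then $m_k(p)=\infty$ and $S_k(p)=1$.

Call $p$ \emph{upper} if $S(p)\le p$ and \emph{lower} if $S(p)\ge p$. By \eqref{eq:galois}, a profile of size $N$ is upper exactly when $m_k(p)\le Q(p_k)$ for $1\le k<N$. It is lower if $m_k(p)>Q(p_k)$ for these $k$. An upper profile satisfies
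\begin{equation}\label{eq:upper}
p_{k-1}<p_k,\qquad u_{k+1}(p)-u_k(p)\ge2b\qquad(1\le k<N).
\end{equation}
Indeed, $p_{k-1}=p_k$ would give $m_k(p)\ge u_k(p)+b=Q(p_k)+b$ with $Q(p_k)$ finite. The second inequality follows from $u_{k+1}(p)\ge Q(p_k)\ge m_k(p)$.

For a finite equilibrium, $p_k=\Pr(M\in B_1\cup\dots\cup B_k)$ defines an upper profile such that
\begin{equation}\label{eq:pure}
p_k\in\{\Pr(M<m_k(p)),\ \Pr(M\le m_k(p))\}\qquad(1\le k<N).
\end{equation}
Conversely, let an upper profile of size $N$ satisfy \eqref{eq:pure}. For each $k<N$, choose an open or closed left half-line with endpoint $m_k(p)$ and probability $p_k$. By \eqref{eq:upper}, these half-lines cut $\R$ into $N$ intervals of positive probability. The intervals form an equilibrium with actions $u_k(p)$ and cost $J(p)$.

\begin{lemma}\label{lem:descent}
Let $z$ be an upper profile of size $N$. Suppose that $Q(0)>-\infty$, or that there is a lower profile $x\le z$. Then there is an equilibrium with $N$ bins whose profile $p$ satisfies $p\le z$ and $J(p)\le J(z)$.
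\end{lemma}
\begin{proof}
The profiles $z^n=S^n(z)$ decrease, are upper, and have size $N$. If $x$ is given, they stay above $x$. In either case their limit $p$ is a profile of size $N$. Since $S(p)\le z^{n+1}$ for every $n$, the profile $p$ is upper. By \eqref{eq:upper} and the continuity of $C$, we get $u_k(z^n)\to u_k(p)$ for $k\le N$ and $m_k(z^n)\downarrow m_k(p)$ for $k<N$. Hence $p_k=\lim_n\Pr(M<m_k(z^n))$ satisfies \eqref{eq:pure}.

To compare costs, let $z'=S(z)$ and $w\in[z_{j-1},z_j)\cap[z'_{k-1},z'_k)$. Then $k\ge j$. If $k>j$, then \eqref{eq:galois} gives
\[
Q(w)\ge m_{k-1}(z)>\frac{u_j(z)+u_k(z)}2 .
\]
So in all cases $|Q(w)-u_k(z)|\le|Q(w)-u_j(z)|$. Replacing $u_k(z)$ by the mean $u_k(z')$ cannot increase the squared error on $[z'_{k-1},z'_k)$. Thus $J(z')\le J(z)$, and by induction $J(z^n)\le J(z)$. Fatou's lemma gives $J(p)\le J(z)$.
\end{proof}

Under $M\mapsto-M$, the function $R(w)$ becomes $-L((1-w)-)$, where the last minus sign denotes a left limit. Passing to left limits does not change the upper and lower limits of these right-continuous functions at $0$ or $1$. Reflection therefore exchanges $\overline R$ with $-\underline L$, and $\underline R$ with $-\overline L$.

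\begin{lemma}\label{lem:tail}
Let $\E[M^2]<\infty$. If the support is unbounded above, then $\overline R=\infty$. If it is unbounded below, then $\underline L=-\infty$.
\end{lemma}
\begin{proof}
Let the support be unbounded above, and suppose that $R\le r$ near $1$ for a constant $r$. The function $H(w)=(1-w)^{-1/2}\int_w^1(Q-r)$ is locally absolutely continuous and is positive near $1$. Almost everywhere near $1$,
\[
H'(w)=\frac{r-R(w)}{2\sqrt{1-w}}\ge0 .
\]
But the Cauchy--Schwarz inequality gives $H(w)^2\le\int_w^1(Q-r)^2\to0$, a contradiction. The second statement follows by reflection.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\underline L=-\infty$, every profile $z$ lies above a lower profile.
\end{lemma}
\begin{proof}
Since $L\ge Q$, we have $Q(0)=-\infty$ and so $z_1>0$. Let $N$ be the size of $z$ and set $x_k=1$ for $k\ge N$. For $k=N-1,\dots,1$, choose $0<x_k<\min\{z_1,x_{k+1}\}$ with $L(x_k)\le C(0,x_{k+1})$. Then
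\[
u_k(x)+u_{k+1}(x)\ge C(0,x_k)+C(0,x_{k+1})\ge2Q(x_k),
\]
so $m_k(x)>Q(x_k)$.
\end{proof}

\begin{lemma}\label{lem:compact}
Suppose that either $M_n=M$ for all $n$, or $M_n=\max\{-n,\min\{M,n\}\}$ for all $n$. Let $q_n$ be the action map of an equilibrium for $M_n$. Then
\begin{equation}\label{eq:dom}
|q_n(x)|\le2|x|+2b+\E|M| .
\end{equation}
A subsequence converges pointwise to a nondecreasing map $q$ that agrees almost surely with the action map of an equilibrium for $M$. Along this subsequence, $q(x)=q(x')$ implies $q_n(x)=q_n(x')$ for all large $n$.
\end{lemma}
\begin{proof}
By Jensen's inequality, $\E|q_n(M_n)|\le\E|M|$. So some action has absolute value at most $\E|M|$. The action $q_n(x)$ is at least as close to $x-b$ as this one, which proves \eqref{eq:dom}. Helly's selection theorem now gives a pointwise convergent subsequence.

By \eqref{eq:sep}, distinct values of $q_n$ differ by at least $2b$. This proves the last assertion and shows that $q$ has the same separation property. Passing to the limit also gives $|x-b-q(x)|\le|x-b-q(x')|$ for all $x,x'$. For bounded continuous $h$, dominated convergence gives
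\[
\E[(M-q(M))h(q(M))]=\lim_n\E[(M_n-q_n(M_n))h(q_n(M_n))]=0,
\]
since at each sample point $M_n=M$ for large $n$. Hence $\E[M\mid q(M)]=q(M)$.

Let $U$ be the set of values that $q(M)$ takes with positive probability. On the null set where $q(x)\notin U$, replace $q(x)$ by a point of $U$ nearest to $x-b$. The level sets of the resulting map satisfy Definition~\ref{def:eq}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{pf:exist}

For finite $N$, part (ii) follows by induction from the one-bin equilibrium and Theorem~\ref{thm:cost}(i), which is proved independently in Section~\ref{pf:cost}. The statement for $b<0$ follows by reflection. It remains to prove (i).

Let $M_n=\max\{-n,\min\{M,n\}\}$, and let $Q_n$ and $C_n$ be its quantile and average functions. We first construct auxiliary partitions whose bins cannot become arbitrarily wide as $n$ grows. We then transfer this property to an equilibrium for $M_n$ and pass to the limit. Fix $w_0\in(0,1)$ with $Q(w_0)>0$. On $[w_0,1)$ we have $Q_n=\min\{Q,n\}>0$.

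\emph{Step 1: A penalized quantizer.}
Fix $n$ and an integer $K>n/(2b)$. Put $D(s,t)=\int_s^t(Q_n-C_n(s,t))^2$ and $D(s,s)=0$. Let $z$ minimize the continuous function
\[
\Phi(z)=\sum_{k=1}^{K+1}D(z_{k-1},z_k)+4b\sum_{k=1}^K\int_{z_k}^1Q_n
\]
over $w_0=z_0\le z_1\le\dots\le z_K\le z_{K+1}=1$. Set $z_k=1$ for all $k>K$, and write $\hat u_k=C_n(z_{k-1},z_k)$. The entries below $1$ are distinct, because deleting a repeated entry and appending a $1$ would reduce $\Phi$.

Let $k\ge1$ with $z_k<1$, and put $x=Q_n(z_k)$. Then $0<\hat u_k\le x\le\hat u_{k+1}\le n$. Since $Q_n$ is right-continuous, the right derivative of $\Phi$ in $z_k$ exists and equals $(x-\hat u_k)^2-(x-\hat u_{k+1})^2-4bx$. It is nonnegative, so
\[
(\hat u_{k+1}-\hat u_k)(2x-\hat u_k-\hat u_{k+1})\ge4bx .
\]
Both factors must be positive. Hence $\hat u_{k+1}-\hat u_k<\hat u_{k+1}+\hat u_k<2x$, and the second factor exceeds $2b$. By \eqref{eq:galois},
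\begin{equation}\label{eq:chain}
\Pr\Big(M_n<\frac{\hat u_k+\hat u_{k+1}}2+b\Big)\le z_k\qquad(k\ge1),
\end{equation}
the case $z_k=1$ being trivial. Since $x\le\hat u_{k+1}$, the first factor is at least the second, so it also exceeds $2b$. As $2bK>n$, this forces $z_K=1$. We may therefore insert one more point into $z$ and still have an admissible competitor.

\emph{Step 2: A bound uniform in $n$.}
We claim that for each $\alpha\in[w_0,1)$ there is $\beta\in(\alpha,1)$ such that $z$ has an entry in $(\alpha,\beta)$ whenever $n\ge Q(\beta)$. Since $Q$ is unbounded above and integrable, we can choose $w\in(\alpha,1)$ and then $\beta\in(w,1)$ with
\[
Q(w)>\max\{2C(\alpha,1),\,32b\},\qquad \int_w^\beta Q\ge\frac12\int_w^1Q .
\]
Suppose that $n\ge Q(\beta)$ and that $z$ has consecutive entries $s\le\alpha$ and $t\ge\beta$. Then
\[
C_n(s,t)\le C(\alpha,1)<\tfrac12Q(w)\le\tfrac12C_n(w,t).
\]
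Inserting $w$ reduces the first sum in $\Phi$ by
\begin{align*}
D(s,t)-D(s,w)-D(w,t)&\ge(t-w)\big(C_n(w,t)-C_n(s,t)\big)^2\\
&\ge\frac14(t-w)C_n(w,t)^2\ge\frac14Q(w)\int_w^\beta Q>4b\int_w^1Q .
\end{align*}
The penalty grows by at most $4b\int_w^1Q$. This contradicts minimality and proves the claim.

\emph{Step 3: Comparison with an equilibrium.}
In this step, profiles and $S$ refer to $M_n$. The profile of size one is upper, and by \eqref{eq:upper} all upper profiles have size at most $1+n/b$. Their coordinatewise infimum $p$ is therefore a profile. By monotonicity $p$ is upper, and so is $S(p)$. Thus $S(p)=p$, and $p$ defines an equilibrium for $M_n$. Let $q_n$ be its action map.

We claim that $p$ has an entry in $(z_i,z_{i+1}]$ whenever $z_{i+1}<1$. Otherwise there is $j\ge0$ with $p_j\le z_i<z_{i+1}<p_{j+1}$. Define a profile $p'$ by
\[
p'_k=p_k\quad(k\le j),\qquad p'_{j+r}=\min\{p_{j+r},z_{i+r}\}\quad(r\ge0).
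\]
The two formulas agree at $j$. Since $p'\le p$, we have $S(p')\le p$. For $r\ge1$, we also have $u_{j+r}(p')\le\hat u_{i+r}$ and $u_{j+r+1}(p')\le\hat u_{i+r+1}$. Then \eqref{eq:chain} gives $S_{j+r}(p')\le z_{i+r}$. So $p'$ is upper, while $p'_{j+1}<p_{j+1}$. This contradicts the definition of $p$.

Apply Step 2 twice, first at $\alpha$ and then at $\beta$. For each $\alpha\in[w_0,1)$ we obtain $\beta'<1$, independent of $n$, such that $z$ has two consecutive entries in $(\alpha,\beta')$ for large $n$. Consequently,
\begin{equation}\label{eq:nogap}
p\text{ has an entry in }(\alpha,\beta')\text{ for all large }n.
\end{equation}

\emph{Step 4: Passage to the limit.}
Apply Lemma~\ref{lem:compact} to $q_n$, and suppose that the limiting equilibrium has finitely many bins. The limit $q$ is nondecreasing and the support is unbounded above, so $q$ is constant on some half-line $[x,\infty)$. Take $\alpha=\max\{w_0,F(x)\}<1$, the corresponding $\beta'$, and $x'>x$ with $F(x')\ge\beta'$. For large $n$ in the subsequence, $x$ and $x'$ belong to $(-n,n)$ and to the same bin $B_k$ of $q_n$. Then $p_{k-1}\le F(x)\le\alpha$ and $p_k\ge F(x')\ge\beta'$, contrary to \eqref{eq:nogap}. \hfill\qed

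\subsection{Proof of Theorem~\ref{thm:iff}}\label{pf:iff}

Clearly (i) implies (ii). Note that (iii) is invariant under reflection.

\emph{(ii) implies (iii).}
We show that $\overline R<\infty$ implies $(\underline L,\overline L)=(-\infty,\infty)$. By reflection, $\underline L>-\infty$ then implies $(\underline R,\overline R)=(-\infty,\infty)$. The only remaining case is the first alternative in (iii).

Let $\overline R<\infty$. Since $R\le Q$, the function $R$ is bounded above on all of $(0,1)$. For each $b>0$, take a three-bin equilibrium with profile $p$. Its edges satisfy $Q(p_k-)\le m_k\le Q(p_k)$, so
\[
u_2+2b=2m_2-u_3\le R(p_2).
\]
As $b\to\infty$, we get $C(0,p_2)\le u_2\to-\infty$. Thus $p_1<p_2\to0$ and $Q(p_2)\to-\infty$. Using $u_3\ge\E[M]$, we obtain
\begin{align*}
L(p_2)&\ge2m_2-u_2=u_3+2b\to\infty,\\
L(p_1-)&\le2m_1-u_1=2m_2-u_3\le2Q(p_2)-\E[M]\to-\infty .
\end{align*}

\emph{(iii) implies (i).}
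By reflection and Theorem~\ref{thm:exist}(i), we may take $b>0$ and $2\le N<\infty$. We use three constructions of profiles of size $N$.
\begin{enumerate}[(a)]
\item If $\overline R=\infty$, choose $z_1<\dots<z_{N-1}<1$ successively with $R(z_k)\ge C(z_{k-1},1)+2b$. Then $2m_k(z)\le C(z_{k-1},1)+C(z_k,1)+2b\le2Q(z_k)$. So $z$ is upper, and $z_1$ can be arbitrarily close to $1$.
\item If $\overline L=\infty$, choose $z_{N-1}>\dots>z_1$ successively in $(0,\frac12)$ with
\[
L(z_k)\ge C(\tfrac12,1)+2b+1,\qquad C(z_{k-1},z_k)\le C(0,z_k)+1 .
\]
The second condition holds once $z_{k-1}$ is small enough. Since $u_{k+1}(z)\le C(\frac12,1)$, we get $m_k(z)\le Q(z_k)$. So $z$ is upper.
\item If $\underline R=-\infty$, choose $x_1<\dots<x_{N-1}$ successively in $(\frac12,1)$ with
\[
R(x_k)\le C(0,\tfrac12)-1,\qquad C(x_k,x_{k+1})\ge C(x_k,1)-1 .
\]
The second condition holds once $x_{k+1}$ is close enough to $1$. Since $u_k(x)\ge C(0,\frac12)$, we get $m_k(x)>Q(x_k)$. So $x$ is lower.
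\end{enumerate}
For the first alternative in (iii), combine (a) with Lemma~\ref{lem:lower}. For the second, combine (b) with Lemma~\ref{lem:lower}. For the third, use (c) and then (a) with $z_1>x_{N-1}$. In each case Lemma~\ref{lem:descent} gives an equilibrium with $N$ bins. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:cost}}\label{pf:cost}

(i) Let $p$ be the profile of the given equilibrium. By Lemma~\ref{lem:tail}, there is $w\in(p_{N-1},1)$ with $R(w)\ge u_N(p)+2b$. Let $z$ be obtained from $p$ by replacing $p_N=1$ with $w$. For $k<N$, we have $S_k(z)\le S_k(p)\le z_k$. Moreover,
\[
2m_N(z)\le u_N(p)+C(w,1)+2b\le2Q(w).
\]
Hence $z$ is upper and has size $N+1$. It splits the last cell of $p$ into two cells whose means differ by \eqref{eq:upper}, so $J(z)<J(p)$. If $Q(0)=-\infty$, Lemmas~\ref{lem:tail} and~\ref{lem:lower} give a lower profile below $z$. In either case, Lemma~\ref{lem:descent} gives an equilibrium with $N+1$ bins and profile $p'\le z\le p$. It satisfies $J(p')<J(p)$ and $m_k(p')\le m_k(p)$.

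(ii) Apply Lemma~\ref{lem:compact}, with $M_n=M$, to equilibria whose costs tend to the infimum. By \eqref{eq:dom} and dominated convergence, the limiting equilibrium attains the infimum. By (i), no finite equilibrium attains it. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:unique}}\label{pf:unique}

We treat the two cases of Assumption~\ref{as} together by setting
\[
\begin{array}{llll}
\text{(I):}&v(x)=1,&y(x)=x,&\sigma_\tau x=x+\tau,\\[2pt]
\text{(II):}&v(x)=x,&y(x)=\log x,&\sigma_\tau x=e^\tau x .
\end{array}
\]
In both cases $\log f$ is concave in the coordinate $y$, and $\sigma_\tau$ is an affine map that adds $\tau$ to $y$. The centroid $c(s,t)$ is continuous and strictly increasing in each argument. It is continuously differentiable for $a<s<t<\infty$. Define
\[
\lambda(s,t)=\frac{c(s,t)-s}{v(s)}\quad(s>a),\qquad \rho(s,t)=\frac{t-c(s,t)}{v(t)}\quad(t<\infty).
\]
The equilibrium condition at the edge $m_k$ becomes
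\begin{equation}\label{eq:rec}
\lambda(m_k,m_{k+1})=\rho(m_{k-1},m_k)-\frac{2b}{v(m_k)} .
\end{equation}

\begin{lemma}\label{lem:slide}
For $a\le s<t\le\infty$ and $\tau>0$,
\begin{equation}\label{eq:slide}
c(\sigma_\tau s,\sigma_\tau t)\le\sigma_\tau c(s,t),
\end{equation}
with equality only if $f(\sigma_\tau x)/f(x)$ is constant on $(s,t)$. Consequently,
\[
\lambda(\sigma_\tau s,\sigma_\tau t)\le\lambda(s,t),\qquad\rho(\sigma_\tau s,\sigma_\tau t)\ge\rho(s,t).
\]
For $s>a$, both $\lambda(s,\cdot)$ and $\rho(s,\cdot)$ are strictly increasing. The function $\rho(a,\cdot)$ is nondecreasing.
\end{lemma}
\begin{proof}
Given $\sigma_\tau s<M<\sigma_\tau t$, the variable $\sigma_{-\tau}M$ has density proportional to $fh$ on $(s,t)$, where $h(x)=f(\sigma_\tau x)/f(x)$. By concavity, $h$ is continuous and nonincreasing. If $X,X'$ are independent with density proportional to $f$ on $(s,t)$, then
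\[
2\operatorname{Cov}(X,h(X))=\E[(X-X')(h(X)-h(X'))]\le0,
\]
with equality only if $h$ is constant. This proves \eqref{eq:slide}, and the next two inequalities follow from the definitions. The monotonicity of $\lambda(s,\cdot)$ is that of $c$. Finally, $\rho(s,\sigma_\tau t)\ge\rho(\sigma_\tau s,\sigma_\tau t)\ge\rho(s,t)$, and the first inequality is strict when $s>a$.
\end{proof}

The next estimate is what allows us to treat infinitely many bins.

\begin{lemma}\label{lem:expand}
If $\E[M^2]<\infty$, there are $x_0>a$ and $\kappa>0$ such that
\[
\partial_t\rho(s,t)\ge(1+\lambda(s,t))^\kappa\,\partial_t\lambda(s,t)\qquad(x_0\le s<t<\infty).
\]
\end{lemma}
\begin{proof}
Let $g=v^3f$. Then $\log g$ is concave in $y$, and $\int g\,dy=\int v^2f\,dx<\infty$. So there are $x_0>a$ and $\kappa>0$ such that the slope of $\log g$ with respect to $y$ is at most $-2\kappa$ for $x\geq x_0$.

Let $x_0\le s<t<\infty$, $u=c(s,t)$ and $P=\int_s^tf$. The partial derivatives of $c$ are
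\[
c_s=\frac{f(s)(u-s)}P,\qquad c_t=\frac{f(t)(t-u)}P .
\]
Differentiating \eqref{eq:slide} at $\tau=0$ gives $c_sv(s)+c_tv(t)\le v(u)$. Since $v$ is affine,
\[
\partial_t\rho=\frac{v(u)-c_tv(t)}{v(t)^2}\ge\frac{c_sv(s)}{v(t)^2},\qquad\partial_t\lambda=\frac{c_t}{v(s)} .
\]
Therefore
\begin{equation}\label{eq:ratio}
\frac{\partial_t\rho}{\partial_t\lambda}\ge\frac{c_sv(s)^2}{c_tv(t)^2}=\frac{g(s)\lambda}{g(t)\rho}.
\end{equation}
For both choices of $v$ and every $r>a$, direct integration gives
\[
\int_u^r\frac{x-u}{v(x)^3}\,dx=\frac{(r-u)^2}{2v(u)v(r)^2}.
\]
As $g$ decreases on $[s,t]$ and $u$ is the centroid, it follows that
\[
\frac{g(s)\lambda^2}{2v(u)}\ge\int_s^u(u-x)f(x)\,dx=\int_u^t(x-u)f(x)\,dx\ge\frac{g(t)\rho^2}{2v(u)} .
\]
Hence the right side of \eqref{eq:ratio} is at least $\sqrt{g(s)/g(t)}\ge e^{\kappa(y(t)-y(s))}$. To finish, note that $y(t)-y(s)\ge y(u)-y(s)\ge\log(1+\lambda)$.
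\end{proof}

\begin{lemma}\label{lem:step}
Let $a<s<s'$, $s<t\le\infty$ and $s'<t'\le\infty$. Suppose that $\Delta=\lambda(s',t')-\lambda(s,t)\ge0$. Define $\tau>0$ by $\sigma_\tau s=s'$, and put $\tilde t=\sigma_{-\tau}t'$.
\begin{enumerate}[(i)]
\item We have $\tilde t\ge t$, with strict inequality if $\Delta>0$.
\item If $t'<\infty$, then $t<t'$ and $\rho(s',t')\ge\rho(s,t)$. The latter inequality is strict if $\tilde t>t$.
\item If $t'<\infty$, $\E[M^2]<\infty$ and $s\ge x_0$, then $\rho(s',t')-\rho(s,t)\ge\int_0^\Delta(1+r)^\kappa\,dr$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:slide} gives $\lambda(s,\tilde t)\ge\lambda(s,t)+\Delta$ and, if $t'<\infty$, $\rho(s',t')\ge\rho(s,\tilde t)$. Parts (i) and (ii) follow from strict monotonicity in the second argument. For (iii), Lemma~\ref{lem:expand} gives
\[
\rho(s,\tilde t)-\rho(s,t)\ge\int_{\lambda(s,t)}^{\lambda(s,\tilde t)}(1+r)^\kappa\,dr\ge\int_0^\Delta(1+r)^\kappa\,dr.\qedhere
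\]
\end{proof}

We now prove the theorem. Existence is given by Theorem~\ref{thm:exist}.

\emph{There is a leftmost bin.}
For finite $a$, this follows from \eqref{eq:sep}. Let $a=-\infty$, so that case (I) holds, and let $\xi$ be a mode of $f$. If there were no leftmost bin, then $m_k\to-\infty$ as $k\to-\infty$. When $m_{k+1}\le\xi$, the density is nondecreasing on $[m_k,m_{k+1}]$, so $\lambda(m_k,m_{k+1})\ge\rho(m_k,m_{k+1})$. Then \eqref{eq:rec} gives $\rho(m_{k-1},m_k)\ge\rho(m_k,m_{k+1})+2b$. Thus $\rho(m_{k-1},m_k)\to\infty$ as $k\to-\infty$. This is impossible, since $\rho(m_{k-1},m_k)\le\rho(a,m_k)\le\rho(a,\xi)$.

We can therefore index the edges as $a=m_0<m_1<\cdots$. By \eqref{eq:rec}, $m_1$ determines all later edges.

\emph{Comparison of two equilibria.}
Suppose that $m$ and $m'$ are equilibria with the same number $N\ge2$ of bins and that $m_1<m'_1$. For $1\le k<N$, put $\Delta_k=\lambda(m'_k,m'_{k+1})-\lambda(m_k,m_{k+1})$. By \eqref{eq:rec},
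\begin{equation}\label{eq:Delta}
\Delta_k=\rho(m'_{k-1},m'_k)-\rho(m_{k-1},m_k)+2b\Big(\frac1{v(m_k)}-\frac1{v(m'_k)}\Big).
\end{equation}
Since $\rho(a,\cdot)$ and $v$ are nondecreasing, $\Delta_1\ge0$. By induction, Lemma~\ref{lem:step} and \eqref{eq:Delta} give $m_k<m'_k$ and $\Delta_k\ge0$ for all $1\le k<N$. They also show that once a term $\Delta_k$ is positive, all later terms are positive.

\emph{Some $\Delta_k$ is positive.}
In case (II), $\Delta_1>0$ by \eqref{eq:Delta}. In case (I), suppose that all $\Delta_k$ vanish, and put $\tau=m'_1-m_1$. Lemma~\ref{lem:step}(ii) and \eqref{eq:Delta} force $m'_k=m_k+\tau$ for all $1\le k<N$. The definition of $\Delta_k$, together with \eqref{eq:Delta} for $k=1$, then gives $u'_k=u_k+\tau$ for every bin. For the first bin,
\[
u'_1=c(a,m_1+\tau)\le c(a+\tau,m_1+\tau)\le u_1+\tau,
\]
and the first inequality is strict if $a$ is finite. Thus $a=-\infty$, and equality holds in \eqref{eq:slide} on every bin. The continuous function $f(x+\tau)/f(x)$ is then constant on each bin, hence on $\R$. Integration shows that the constant is $1$. But a probability density cannot be periodic.

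\emph{Conclusion.}
If $N<\infty$, then $\Delta_{N-1}>0$. Lemma~\ref{lem:step}(i), applied to the last bins, gives $\tilde t>\infty$, which is absurd. If $N=\infty$, then $\Delta_k>0$ and $m_k\ge x_0$ for all large $k$. For these $k$, Lemma~\ref{lem:step}(iii) and \eqref{eq:Delta} give
\[
\Delta_{k+1}-\Delta_k\ge\int_0^{\Delta_k}\big((1+r)^\kappa-1\big)\,dr>0 .
\]
The lower bound increases with $\Delta_k$, so $\Delta_k\to\infty$. However, Lemma~\ref{lem:slide} gives $\Delta_k\le\lambda(m'_k,\infty)\le\lambda(m'_1,\infty)<\infty$. This contradiction proves uniqueness. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:heavy}}\label{pf:heavy}

The function $g(x)=x^3f(x)$ is nondecreasing on $(a,\infty)$. Otherwise, the concave function $\log g(e^y)$ would eventually have slope bounded above by a negative constant, and $\E[M^2]$ would be finite. The probability density proportional to $x^{-3}$ on $(s,\infty)$ has mean $2s$. Reweighting it by $g$ cannot lower its mean, by the covariance identity in the proof of Lemma~\ref{lem:slide}. Hence $\lambda(s,\infty)\ge1$ for all $s>a$. On the other hand, $\rho<1$ in case (II). So \eqref{eq:rec} cannot hold with $m_{k+1}=\infty$, which excludes $2\le N<\infty$.

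By Theorem~\ref{thm:exist}(i), there is an infinite equilibrium $m$. By \eqref{eq:sep}, it has a first edge $m_1$. Take $m'_0=a$ and any $m'_1>m_1$. Suppose that finite edges have been constructed up to $m'_k$, with
\[
m'_k>m_k,\qquad\rho(m'_{k-1},m'_k)\ge\rho(m_{k-1},m_k).
\]
This holds for $k=1$. The right side of \eqref{eq:rec} for $m'$ then lies in $[\lambda(m_k,m_{k+1}),1)\subset(0,1)$. The function $\lambda(m'_k,\cdot)$ increases continuously from $0$ to a limit of at least $1$, so a finite $m'_{k+1}>m'_k$ solves \eqref{eq:rec}. Lemma~\ref{lem:step}(ii) continues the induction. Since $m'_k>m_k\to\infty$, every $m'_1>m_1$ is the first edge of an infinite equilibrium. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:limit}}\label{pf:limit}

Theorem~\ref{thm:cost}(i) and uniqueness give $J_{N+1}<J_N$ and $m_k^{(N+1)}\le m_k^{(N)}$. We also have $m_1^{(N)}\ge m_1^{(\infty)}$. Otherwise, the induction following \eqref{eq:Delta}, applied to $m=m^{(N)}$ and $m'=m^{(\infty)}$, would give $\Delta_{N-1}\ge0$. Lemma~\ref{lem:step}(ii) would then give $\infty=m_N<m'_N$.

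Each edge therefore has a finite limit. By \eqref{eq:sep} and the continuity of $c$, the limits form an infinite equilibrium, which must be $m^{(\infty)}$. The action maps converge at every point other than its edges. By \eqref{eq:dom} and dominated convergence, $J_N\to J_\infty$. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:conv}}\label{pf:conv}

The map $T$ in \eqref{eq:T} acts on nondecreasing real sequences $(m_k)_{1\le k<N}$ with $m_1\ge a$. It preserves order and is continuous under coordinatewise convergence. Any fixed point satisfies \eqref{eq:sep}, so it is an equilibrium and equals $m^{(N)}$. We enclose the iterates between two monotone iterations.

We first find $x\le\min\{m,m^{(N)}\}$ with $Tx\ge x$. If $a$ is finite, take $x_k=a$ for all $k$. If $a=-\infty$, choose $\xi$ below $m_1$, below $m_1^{(N)}$ and below a mode of $f$. For an integer $K\ge2$, put
\[
x_k=\xi-2b(K-k)(K-k+1)\quad(1\le k\le K),\qquad x_k=\xi\quad(k>K).
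\]
For $k\ge2$, the lengths $l_k=x_k-x_{k-1}$ equal $4b\max\{K-k+1,0\}$. The density is nondecreasing to the left of $\xi$, so the centroid of a bounded interval there is at least its midpoint. For $N=\infty$, this gives
\begin{align*}
T_k(x)-x_k&\ge\frac{l_{k+1}-l_k}4+b\ge0\qquad(k\ge2),\\
T_1(x)-x_1&\ge\frac{l_2}4-\frac{\rho(a,\xi)}2+b .
\end{align*}
The last expression is positive for large $K$. For finite $N$, keep the first $N-1$ entries; replacing $x_N$ by $\infty$ only increases $T_{N-1}(x)$. In all cases, $T^nx$ increases and is bounded by $m^{(N)}$, so it converges to $m^{(N)}$. Hence $\liminf_n(T^nm)_k\ge m_k^{(N)}$.

Now let $N<\infty$. By Lemma~\ref{lem:tail}, $\limsup_{t\to\infty}(2t-c(t,\infty))=\infty$. Starting from $z_0=a$, choose $z_k>\max\{z_{k-1},m_k\}$ successively with
\[
2z_k-c(z_k,\infty)\ge c(z_{k-1},\infty)+2b\qquad(1\le k<N).
\]
Then $Tz\le z$. The iterates $T^nz$ decrease and stay above $x$, so they converge to $m^{(N)}$. Since $T^nm\le T^nz$, the finite case follows.

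For $N=\infty$, fix a finite $N'>k$. By monotonicity, the first $N'-1$ coordinates of $T^nm$ are bounded above by the $N'$-bin iteration started from $(m_1,\dots,m_{N'-1})$. Thus $\limsup_n(T^nm)_k\le m_k^{(N')}$. Let $N'\to\infty$ and apply Theorem~\ref{thm:limit}. \hfill\qed

\subsection{Proofs of Propositions~\ref{prop:t} and~\ref{prop:non}}\label{pf:ex}

Put $\psi(x)=2x-c(-\infty,x)-c(x,\infty)$. Two-bin equilibria correspond to the solutions of $\psi(x)=2b$.

For Proposition~\ref{prop:t}, take $b>0$ by symmetry. Integration gives $c(x,\infty)=x+\sqrt{1+x^2}$ and $c(-\infty,x)=x-\sqrt{1+x^2}$. So $\psi\equiv0$, a known property of this distribution \cite{NBA}. An equilibrium with $2\le N<\infty$ bins would satisfy
\[
2b=2m_{N-1}-u_{N-1}-u_N\le\psi(m_{N-1})=0,
\]
which is impossible. The one-bin equilibrium always exists, and Theorem~\ref{thm:exist}(i) gives an infinite one.

For Proposition~\ref{prop:non}, the function $\psi$ is odd and continuously differentiable. For $x\ge0$, we have $c(x,\infty)=x+(1+x)/(\alpha-1)$. By symmetry, $\psi'(0)=2-2\alpha/(\alpha-1)<0$, so $\psi(x_1)>0$ for some $x_1<0$. Since $c(-\infty,x)\le0$ and $\alpha>2$, we also have $\psi(x)\to\infty$ as $x\to\infty$, and hence $\psi(x)\to-\infty$ as $x\to-\infty$. If $0<2b<\psi(x_1)$, the equation $\psi(x)=2b$ has a solution in each of $(-\infty,x_1)$, $(x_1,0)$ and $(0,\infty)$. \hfill\qed

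\end{document}
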